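\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\hypersetup{hidelinks}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathbb A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\mathsf T}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Erd\H{o}s--Ko--Rado for dual polar graphs]
{The Erd\H{o}s--Ko--Rado problem for dual polar graphs over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal P$ be a finite classical polar space of rank $d$, and let
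$1\leq t<d$. For every field that is sufficiently large in terms of $d$, we
determine the maximum number of generators of $\mathcal P$ that pairwise meet
in codimension at most $t$. We also classify the extremal families and prove a
stability theorem, except for hyperbolic spaces with $t$ odd, where we give
only the maximum. In particular, if $d\geq5$ is odd and $q$ is large, the
largest intersecting families of generators of $H(2d-1,q^2)$ are the
point-pencils. This is the case left open by Stanton and by Pepe, Storme, and
Vanhove.

A large family is enclosed in a variety of bounded degree whose tangent spaces
yield spaces of forms of bounded rank. In the Hermitian case, we classify the
largest such spaces by the Borel fixed-point theorem and a local analysis at
the fixed points.
\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s--Ko--Rado problem for a polar space asks how many generators can
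be chosen so that any two of them meet. Stanton \cite{Stanton} and Pepe,
Storme, and Vanhove \cite{PSV} solved it for all finite classical polar spaces
outside one Hermitian series. Ihringer and Metsch \cite{IMcliques} studied the
general problem, in which a lower bound on the dimension of the intersections
is prescribed. These results are recalled in
Theorems~\ref{thm:PSV} and~\ref{thm:IM}.

Let $\mathcal P$ be a classical polar space of rank $d\geq2$, given by a form
on $\F^n$, where $|\F|=r=q^\kappa$. The parameters are as follows.
\[
\begin{array}{llccc}
\text{type}&\mathcal P&n&\kappa&e\\ \hline
\text{hyperbolic}&Q^+(2d-1,q)&2d&1&0\\
\text{Hermitian}&H(2d-1,q^2)&2d&2&1/2\\
\text{symplectic}&W(2d-1,q)&2d&1&1\\
\text{parabolic}&Q(2d,q)&2d+1&1&1\\
\text{Hermitian}&H(2d,q^2)&2d+1&2&3/2\\
\text{elliptic}&Q^-(2d+1,q)&2d+2&1&2
\end{array}
\]
Dimensions of subspaces are vector space dimensions. A subspace is
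\emph{singular} if the form vanishes on it, and a \emph{generator} is a
singular subspace of dimension $d$. For $1\leq t\leq d-1$, put
\[
s=d-t,\qquad h=\lfloor t/2\rfloor .
\]
A \emph{$t$-clique} is a set of generators any two of which meet in dimension
at least $s$. Equivalently, it is a set of diameter at most $t$ in the dual
polar graph.

For $0\leq j\leq h$ and a singular subspace $U$ of dimension $s+2j$, the set
\[
\mathcal F_j(U)=\{V\text{ a generator}:\dim(V\cap U)\geq s+j\}
\]
is a $t$-clique. We call it a \emph{pencil} if $j=0$ and a \emph{ball} if
$j=h$. A polar space of rank $\rho$ has
$\nu(\rho)=\prod_{l=0}^{\rho-1}(1+r^{l+e})$ generators, of which
$r^{a(\rho-a)+\binom a2+ae}\nu(\rho-a)$ meet a given singular $a$-space
trivially. Sorting the generators by their intersection with $U$ gives
\begin{equation}\label{eq:fj}
f_j:=|\mathcal F_j(U)|
=\nu(t-2j)\sum_{a=0}^{j}\gauss{s+2j}{a}_r\,r^{a(t-2j)+\binom a2+ae}.
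\end{equation}
The highest power of $r$ in this expression is $r^{\delta_j}$, where
\begin{equation}\label{eq:deltaj}
\delta_j=j(s+j)+\binom{t-j}{2}+(t-j)e
=\delta_0+j\Bigl(s-t-e+\frac{3j+1}{2}\Bigr).
\end{equation}
We use \eqref{eq:deltaj} to define $\delta_j$ for all $0\leq j\leq t$. It is a
strictly convex function of $j$.

For even $t$ there are further examples, which we call \emph{half-pencils}.
The generators of a hyperbolic space fall into two classes, and $V,V'$ are in
the same class exactly when $\dim(V\cap V')\equiv d\pmod 2$. A half-pencil of a
hyperbolic space consists of the generators of one class through a singular
$(s-1)$-space. A parabolic space is a hyperplane section of a hyperbolic space
of rank $d+1$, and its half-pencils are obtained by intersecting the members
of a half-pencil of that space with the hyperplane. For even $q$, we transport
these to $W(2d-1,q)$ by the isomorphism $Q(2d,q)\cong W(2d-1,q)$. Every
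half-pencil is a $t$-clique of size
\[
f_*=\prod_{l=1}^{t}(1+q^l).
\]
When $e=1$, this equals $f_0$. Finally, put
\[
\delta=\delta(t)=
\begin{cases}
\max\{\binom{t+1}2,\delta_h\},&\text{$\mathcal P$ hyperbolic and $t$ even},\\
\max\{\delta_0,\delta_h\},&\text{otherwise}.
\end{cases}
\]

\begin{theorem}[Stanton; Pepe--Storme--Vanhove]\label{thm:PSV}
Let $t=d-1$, and suppose that $\mathcal P$ is not $H(2d-1,q^2)$ with $d\geq5$
odd. The maximum size of a $t$-clique is $f_*$ if $\mathcal P$ is hyperbolic
and $d$ is odd, $f_h$ if $\mathcal P=H(5,q^2)$, and $f_0$ otherwise.
\end{theorem}

In the excluded case, the pencils are expected to be extremal. They have about
$q^{(d-1)^2}$ elements. The best upper bounds known to us, due to Ihringer and
Metsch \cite{IMherm} and Metsch \cite{Metsch}, have order $q^{(d-1)^2+1}$.

Brouwer and Hemmeter \cite{BH} treated $t=2$. For general $t$, the strongest
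classification known to us is the following one, from \cite{IMcliques}.

\begin{theorem}[Ihringer--Metsch]\label{thm:IM}
If $r\geq3$ and $t\leq\sqrt{8d/5}-2$, or if $r=2$ and $t\leq\sqrt{8d/9}-2$,
then the balls are $t$-cliques of maximum size.
\end{theorem}

Our main theorem covers every $t$ and every type, provided that the field is
large. Its proof uses neither of the two theorems above.

\begin{theorem}[Largest cliques]\label{thm:main}
For every $d\geq2$ there is a number $q_0(d)$ with the following property. Let
$\mathcal P$ have rank $d$, let $q\geq q_0(d)$, and let $1\leq t\leq d-1$.
\begin{enumerate}
\item The maximum size of a $t$-clique is $\max\{f_*,f_h\}$ if $\mathcal P$ is
hyperbolic and $t$ is even, and $\max\{f_0,f_h\}$ otherwise.
\item Unless $\mathcal P$ is hyperbolic and $t$ is odd, the $t$-cliques of
maximum size are exactly the pencils, balls, and half-pencils of that size.
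\end{enumerate}
\end{theorem}

By \eqref{eq:deltaj}, for $t\geq2$ and large $q$ we have $f_h>f_0$ when
$2d+3h+1>4t+2e$, and $f_0>f_h$ when $2d+3h+1<4t+2e$. The extremal family
therefore changes near $t=4d/5$.

\begin{corollary}\label{cor:hermitian}
Let $d\geq5$ be odd, and let $q$ be sufficiently large in terms of $d$. A set
of pairwise intersecting generators of $H(2d-1,q^2)$ has at most
$\prod_{l=1}^{d-1}(q^{2l-1}+1)$ elements. Equality holds only for the set of
all generators through a point.
\end{corollary}

Both statements follow from a stability theorem that holds for every $q$.

\begin{theorem}[Stability]\label{thm:stability}
For every $d\geq2$ there is a number $c(d)$ with the following property. Let
$\mathcal P$ have rank $d$, let $1\leq t\leq d-1$, and assume that $t$ is even
if $\mathcal P$ is hyperbolic. Every $t$-clique with more than
$c(d)\,q^{\kappa\delta-1}$ elements is contained in a pencil, a ball, or a
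half-pencil.
\end{theorem}

The numbers $c(d)$ and $q_0(d)$ are effective but very large. We do not settle
the problem for small $q$.

Our method is taken from Zhang's classification of the largest matrix spaces
with commutators of bounded rank \cite{Zhang}. There, the Borel fixed-point
theorem places a model space on every component of the extremal locus. The
tangent equations of a determinantal variety then identify the component
through the model. The degeneration step goes back to Draisma, Kraft, and
Kuttler \cite{DKK} and to Omladi\v{c}, Radjavi, and \v{S}ivic \cite{ORS}.
Woodroofe \cite{Woodroofe} used it for intersecting families of sets. To reach
finite polar spaces, we first replace a clique by its Zariski closure in
bounded degree, a notion studied by Nie and Wang \cite{NW}.

Here is the plan of the proof. Section~\ref{sec:forms} introduces spaces of
forms of bounded rank and finds the Borel-fixed ones in the Hermitian case.
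Section~\ref{sec:hermitian} shows that an extremal Hermitian space is
equivalent to its Borel-fixed limit. For one model this is a tangent-space
computation. For the other two we also need a factorization of minors.

Section~\ref{sec:varieties} studies cliques that are algebraic varieties. It
states their classification, Theorem~\ref{thm:geometric}, and attaches an
integer $i$ to each of them. Section~\ref{sec:small-i} treats $i\leq h$ by the
determinantal tangent equations. Section~\ref{sec:large-i} treats $i>h$ by the
results on forms. Section~\ref{sec:closure} passes from finite cliques to
varieties, and Section~\ref{sec:proofs} deduces the theorems above.

All varieties are reduced, and they may have any characteristic.

\section{Spaces of forms of bounded rank}\label{sec:forms}

Throughout this section and the next, $\K$ is an infinite perfect field with
algebraic closure $k$, and $1\leq t\leq d-1$. For symmetric and alternating
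forms we put $\LL=\K$. For Hermitian forms, $\LL\subset k$ is a quadratic
extension of $\K$ with involution $\lambda\mapsto\bar\lambda$. Let
$V=\LL^d$. A \emph{space of forms} is a $\K$-linear space of forms on $V$ of
one of these three kinds. It has \emph{rank at most $t$} if all its members
do.

\subsection{The spaces $\mathcal C(Z,W)$}

Let $0\leq j\leq h$, and let $Z\subseteq W\subseteq V$ have dimensions $s+j$
and $d-j$. The space
\[
\mathcal C(Z,W)=\{B:B(Z,W)=0\}
\]
is said to have \emph{type $j$}. Each of its members maps $Z$ into the
$j$-dimensional annihilator of $W$, and so has rank at most $t$. Its dimension
over $\K$ is
\[
\gamma_j=
\begin{cases}
2j(s+j)+(t-j)^2&\text{for Hermitian forms},\\
j(s+j)+\binom{t-j+1}{2}&\text{for symmetric forms},\\
j(s+j)+\binom{t-j}{2}&\text{for alternating forms}.
\end{cases}
\]
The following is the case of linear spaces over an infinite field of the main
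results of de Seguins Pazzis \cite{dSP}. They extend work of Meshulam
\cite{Meshulam} and of Loewy and Radwan \cite{LR}.

\begin{theorem}[Symmetric and alternating forms]\label{thm:dSP}
Let $T$ be a space of forms of rank at most $t$.
\begin{enumerate}
\item If the forms are symmetric and $\operatorname{char}\K\neq2$, then
$\dim T\leq\max\{\gamma_0,\gamma_h\}$. If equality holds, then $T$ is a space
$\mathcal C(Z,W)$ of type $0$ or $h$.
\item If the forms are alternating and $t$ is even, then
$\dim T\leq\max\{\binom{t+1}2,\gamma_h\}$. If equality holds, then either $T$
is a space $\mathcal C(Z,Z)$ of type $h$, or $T=\{B:B(R,V)=0\}$ with
$\dim R=s-1$.
\end{enumerate}
\end{theorem}

Alternating forms have even rank. For odd $t$, part (2) applied with $t-1$
therefore gives
\begin{equation}\label{eq:alt-odd}
\dim T\leq\max\{\gamma_0,\gamma_h\}.
\end{equation}
We shall prove the Hermitian counterpart.

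\begin{theorem}[Hermitian forms]\label{thm:hermitian}
Let $T$ be a space of Hermitian forms of rank at most $t$. Then
$\dim T\leq\max\{\gamma_0,\gamma_h\}$. If equality holds, then $T$ is a space
$\mathcal C(Z,W)$ of type $0$ or $h$.
\end{theorem}

\subsection{Borel-fixed points}

Write Hermitian forms as $B(x,y)=x^{\tr}B\bar y$. The Hermitian matrices are a
$\K$-form of $M_d(\LL)$. Hence a space $T$ of them spans a subspace
$T_k\subseteq M_d(k)$ with $\dim_kT_k=\dim_\K T$. Since $\K$ is infinite, the
bound on the rank passes to $T_k$. We say that $T$ \emph{degenerates} to $T_0$
if, in the Grassmannian, $(T_0)_k$ lies in the closure of the orbit of $T_k$
under the action $B\mapsto gBg'$ of $\GL_d(k)\times\GL_d(k)$. Having rank at
most $t$ is a closed condition, so it is preserved by degeneration.

\begin{proposition}\label{prop:borel}
Let $T$ be a space of Hermitian forms of rank at most $t$. Then $T$
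degenerates to a subspace of some $\mathcal C(Z,W)$ of type $j$, where
$0\leq j\leq h$.
\end{proposition}

\begin{proof}
Let $H$ be the $\K$-group whose rational points are the upper-triangular
matrices in $\GL_d(\LL)$ with diagonal entries in $\K^\times$. It is
connected, solvable, and split over $\K$, and it acts by
$B\mapsto gB\bar g^{\tr}$. A connected split solvable group acting on a
complete $\K$-variety with a rational point has a rational fixed point
\cite[Proposition~15.2]{Borel}. Applied to the closure of $H\cdot T$, this
gives an $H$-stable space $T_0$ of Hermitian matrices to which $T$
degenerates.

The diagonal torus has distinct weights on distinct unordered pairs of
indices. Thus $T_0=\bigoplus_{a\leq b}T_{ab}$, where $T_{ab}$ is supported in
the positions $(a,b)$ and $(b,a)$. Put $\Sigma=\{(a,b):a\leq b,\ T_{ab}\neq0\}$.

Suppose that $B\in T_{ab}$ has $(a,b)$-entry $\mu\neq0$. For $a'<a$, acting by
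$I+\lambda E_{a'a}$ produces the entry $\lambda\mu$ in position $(a',b)$. For
$a\leq b'<b$, acting by $I+\lambda E_{b'b}$ produces an entry in position
$(a,b')$. This entry is $\bar\lambda\mu$ if $b'>a$, and
$\bar\lambda\mu+\lambda\bar\mu$ if $b'=a$. Each of these entries is nonzero
for a suitable $\lambda$. Hence $\Sigma$ is closed under decreasing the
indices.

If $\Sigma$ contained $(j+1,t+1-j)$ for every $0\leq j\leq h$, a sum of
elements of the corresponding summands would have rank $t+1$. So one of these
pairs is missing. For that $j$ we get $T_0\subseteq\mathcal C(Z,W)$, where
$W=\langle e_{j+1},\dots,e_d\rangle$ and
$Z=\langle e_{t+1-j},\dots,e_d\rangle$.
\end{proof}

\section{The equality cases for Hermitian forms}\label{sec:hermitian}

All forms in this section are Hermitian. We begin with the tangent equations
of a determinantal variety, which hold over any field.

\begin{lemma}\label{lem:det}
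Let $A$ be a matrix of rank $a$. If the differentials at $A$ of all minors of
size $a+1$ vanish on $\dot A$, then
$\dot A(\ker A)\subseteq\operatorname{im}A$.
\end{lemma}

\begin{proof}
The span of the minors does not depend on the bases, so we may assume that
$A=\operatorname{diag}(I_a,0)$. The differentials of the minors that border
$I_a$ are the entries of the lower-right block of $\dot A$.
\end{proof}

\subsection{Tangent vectors at $\mathcal C(Z,Z)$}

\begin{proposition}\label{prop:even}
Assume $t=2h$. If $T$ has rank at most $t$ and degenerates to a space of type
$h$, then $T$ is a space of type $h$.
\end{proposition}

\begin{proof}
Put $z=d-h$, so that $z\geq h+1\geq2$. Let $\mathfrak F$ be the closed subset
of the Grassmannian consisting of the subspaces of $M_d(k)$ of dimension
$d^2-z^2$ and rank at most $2h$. It contains the set $\mathcal O$ of all spaces
\[
\{B:x^{\tr}By=0\text{ for }x\in Z_1,\ y\in Z_2\},
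\qquad\dim Z_1=\dim Z_2=z.
\]
This set is the image of $\operatorname{Gr}(z,d)^2$ under an injective
morphism. It is therefore closed and irreducible of dimension $2hz$. In
suitable coordinates, the limit of $T$ is the point
\[
\mathcal C=\left\{\begin{pmatrix}A&C\\C'&0\end{pmatrix}:
A\in M_h(k),\ C\in M_{h\times z}(k),\ C'\in M_{z\times h}(k)\right\}
\]
of $\mathcal O$. A tangent vector to $\mathfrak F$ at $\mathcal C$ is a linear
map $\psi:\mathcal C\to M_z(k)$, which records the lower-right block.

If $C$ and $C'$ have rank $h$, the displayed matrix has rank $2h$. Its right
kernel is $0\oplus\ker C$, and its left kernel is $0\oplus\ker C'^{\tr}$.
Lemma~\ref{lem:det} gives
\begin{equation}\label{eq:master}
x^{\tr}\psi(A,C,C')\,y=0
\qquad\text{whenever }Cy=0\text{ and }x^{\tr}C'=0.
\end{equation}
Fix nonzero $x$ and $y$. Since $z-1\geq h$, the triples with $C$ and $C'$ of
rank $h$ are dense among those with $Cy=0$ and $x^{\tr}C'=0$. Thus
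\eqref{eq:master} holds without any assumption on the ranks.

Taking $C=0$ and $C'=0$ gives $\psi(A,0,0)=0$. Taking $A=0$ and $C'=0$ shows
that $\psi(0,C,0)$ vanishes on $\ker C$. For a nonzero row vector $\xi$, we can
therefore write
\[
\psi(0,e_a\xi,0)=m_a(\xi)\,\xi
\]
with a column vector $m_a(\xi)$. If $\xi$ and $\xi'$ are independent,
additivity gives $m_a(\xi)=m_a(\xi+\xi')=m_a(\xi')$. As $z\geq2$, the function
$m_a$ is constant. Hence $\psi(0,C,0)=PC$ for some $P\in M_{z\times h}(k)$. In
the same way, $\psi(0,0,C')=C'P'$ for some $P'\in M_{h\times z}(k)$. We
conclude that
\[
\dim T_{\mathcal C}\mathfrak F\leq2hz=\dim\mathcal O.
\]

So $\mathcal C$ is a smooth point of $\mathfrak F$, and $\mathcal O$ is the
only component through it. The orbit closure of $T_k$ is irreducible and
contains $\mathcal C$. Therefore $T_k\in\mathcal O$.

The annihilator $Z_1\otimes Z_2$ of $T_k$ is defined over $\LL$, and hence so
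are $Z_1$ and $Z_2$. The $\LL$-span of $T$ is stable under
$B\mapsto\bar B^{\tr}$, which gives $Z_2=\bar Z_1$. Thus
$T=\mathcal C(Z_1,Z_1)$.
\end{proof}

\subsection{The common factor of the minors}

Regard the general element $B$ of $T$ as a matrix of linear forms, with
coefficients in $\LL$, in $\K$-coordinates on $T$. Conjugation acts on the
coefficients, and $\bar B^{\tr}=B$.

\begin{lemma}\label{lem:factor}
Suppose that the largest rank in $T$ is $t$. Let $p$ be the greatest common
divisor of the minors of size $t$ of $B$. Then $\bar p$ is a scalar multiple of
$p$, and
\[
\textstyle\bigwedge^tB=p\,xy^{\tr},
\]
where $x$ and $y$ are vectors of homogeneous polynomials of the same degree
$a$. In particular, $t=\deg p+2a$.
\end{lemma}

\begin{proof}
The matrix $\bigwedge^tB$ has rank one over the fraction field. By unique
factorization it equals $p\,xy^{\tr}$, where the entries of $x$ have no common
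factor and neither do those of $y$. The three factors are homogeneous and are
unique up to scalars. Taking the conjugate transpose shows that $\bar p$ is
proportional to $p$ and that $\bar y$ is proportional to $x$.
\end{proof}

\begin{proposition}\label{prop:type0}
If $T$ has rank at most $t$ and degenerates to a space of type $0$, then $T$
is a space of type $0$.
\end{proposition}

\begin{proof}
In suitable coordinates, the limit projects isomorphically onto the leading
$t\times t$ block. This is an open condition, so it holds for some $gT_kg'$.
The leading minor of $gBg'$ is then the determinant of a matrix of independent
variables, and is irreducible. By Lemma~\ref{lem:factor}, it is the product of
$p$ and two polynomials of degree $a$. Hence $a=0$.

The constant vector $x$ is the Pl\"ucker vector of the column space of every
member of $T$ of rank $t$. These members therefore have a common radical $Z$,
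of dimension $s$. They are dense in $T$, so $T\subseteq\mathcal C(Z,V)$. The
two spaces have the same dimension.
\end{proof}

\begin{proposition}\label{prop:odd}
Assume $t=2h+1$ with $h\geq1$. If $T$ has rank at most $t$ and degenerates to
a space of type $h$, then $T$ is a space of type $h$.
\end{proposition}

\begin{proof}
In blocks of sizes $h$, $1$, and $s+h$, the limit consists of the matrices
\[
\begin{pmatrix}A&u&C\\u'&\beta&0\\C'&0&0\end{pmatrix}
\]
over $k$. Its minors of size $t$ include the products
$\pm\beta\det C_J\det C'_I$, where $C_J$ and $C'_I$ run through the
$h\times h$ submatrices of $C$ and $C'$. Since $s+h>h$, the greatest common
divisor of these products is $\beta$. In partic, the largest rank in $T$ is $t$.

The subspaces on which the minors of size $t$ have a common homogeneous factor
of degree at least $2$ form a closed invariant subset of the Grassmannian.
Indeed, the tuples of polynomials of degree $t$ with a common factor of a
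given degree form the cone over the image of a product of projective spaces.
This subset does not contain the limit, so it does not contain $T_k$. Thus
$\deg p\leq1$. As $t$ is odd, Lemma~\ref{lem:factor} gives $\deg p=1$.

Because $\bar p$ is proportional to $p$, the equation $p=0$ defines a
hyperplane $T'\subset T$ over $\K$. It has rank at most $2h$. The orbit
closure of the pair $(T'_k,T_k)$ is complete, so it maps onto the orbit
closure of $T_k$. Hence the orbit closure of $T'_k$ contains a hyperplane of
the displayed space. This hyperplane has rank at most $2h$, so its equation
divides all the minors above and must be $\beta=0$. Now
Proposition~\ref{prop:even}, applied with $2h$ in place of $t$, gives
\[
T'=\{B:B(W,W)=0\},\qquad\dim W=d-h.
\]

Choose $B_1\in T\setminus T'$. Then $T$ contains every form that agrees with
$B_1$ on $W$. Suppose that $B_1|_W$ has rank at least $2$. Choose a
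nondegenerate plane $P\subseteq W$ and an $h$-space $Q\subseteq W$ orthogonal
to it. This is possible because $\dim W-2=s+h-1\geq h$. Let $V_1$ be a
complement of $W$. Some member of $T$ agrees with $B_1$ on $W$, vanishes on
$V_1\times(V_1+P)$, and pairs $V_1$ perfectly with $Q$. It is nondegenerate on
$V_1\oplus Q\oplus P$, so its rank exceeds $t$, a contradiction.

Therefore $B_1|_W$ has rank one. If $Z$ is its radical, then
$T=\mathcal C(Z,W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}]
Proposition~\ref{prop:borel} gives $\dim T\leq\gamma_j$ for some
$0\leq j\leq h$. The function $\gamma_j$ is strictly convex in $j$, which
proves the bound. In the case of equality, $j\in\{0,h\}$ and $T$ degenerates to
a full space of type $j$. Apply Proposition~\ref{prop:even},
\ref{prop:type0}, or~\ref{prop:odd}.
\end{proof}

\section{Varieties of generators}\label{sec:varieties}

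We return to the polar space $\mathcal P$. From here to the end of
Section~\ref{sec:large-i}, we assume that $q$ is odd if $\mathcal P$ is
symplectic and that $t$ is even if $\mathcal P$ is hyperbolic.

\subsection{Cliques that are varieties}\label{subsec:setup}

Put
\[
\K=\bigcup_{a\geq0}\F_{q^{3^a}},\qquad
\LL=\F\otimes_{\F_q}\K,\qquad E=\LL^n.
\]
Since $\K$ is a union of extensions of odd degree, $\LL$ is a field. The form
defining $\mathcal P$ extends to $E$ with the same Witt index $d$. We use the
terms generator, $t$-clique, and $\mathcal F_j(U)$ in $E$ as well. Let $b$ be
the associated sesquilinear form, linear in the first variable. In the
Hermitian case we rescale it to be skew-Hermitian.

Fix a splitting $E=E'\oplus E''$ into coordinate subspaces, with $\dim E'=d$.
Regard $\Hom_\F(\F^d,\F^{n-d})$ as an affine space $\A$ over $\F_q$, of
dimension $\kappa d(n-d)$. Then $\A(\K)=\Hom_\LL(E',E'')$, and we identify
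each $\mu\in\A(\K)$ with its graph $V\subseteq E$. A tangent vector $\dot\mu$
at $V$ is identified with the $\LL$-linear map
\[
\phi:V\longrightarrow E/V,\qquad x+\mu x\longmapsto\dot\mu x+V.
\]

A \emph{$t$-variety} is a geometrically irreducible closed subvariety
$Y\subseteq\A$, defined over $\F_q$, such that $Y(\K)$ is a $t$-clique of
generators of $E$. By the Lang--Weil theorem \cite{LW}, $Y(\K)$ is dense in
$Y$. In particular, $Y(\K)$ is irreducible in the Zariski topology. Put
\[
Y^\sharp=\{M\text{ a generator of }E:
\dim(M\cap V)\geq s\text{ for all }V\in Y(\K)\}.
\]
This set contains $Y(\K)$.

\begin{theorem}[Geometric classification]\label{thm:geometric}
Every $t$-variety $Y$ satisfies $\dim Y\leq\kappa\delta$. Suppose that
equality holds, and exclude the case where $\mathcal P$ is parabolic and $t$ is
even. Then one of the following holds.
\begin{enumerate}
\item There are $j\in\{0,h\}$ and a singular $(s+2j)$-space $U$, defined over
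$\F$, such that $Y^\sharp\subseteq\mathcal F_j(U)$.
\item $\mathcal P$ is hyperbolic, and $Y^\sharp$ consists of generators of one
class through a singular $(s-1)$-space defined over $\F$.
\end{enumerate}
\end{theorem}

The group $\operatorname{Gal}(\K/\F_q)$ acts on $\LL$ with fixed field $\F$,
and it preserves $Y(\K)$. A subspace of $E$ that is canonically determined by
$Y(\K)$ is stable under this group. Its reduced echelon basis is then fixed, so
the subspace is defined over $\F$.

\subsection{Equations for tangent vectors}

For a generator $V$ and $\phi\in\Hom_\LL(V,E/V)$, put
\[
B_\phi(x,y)=b(\phi x,y)\qquad(x,y\in V).
\]
Let $\mathcal T_V$ be the $\K$-space of all $\phi$ for which $B_\phi$ is
Hermitian, symmetric, or alternating, according as $\mathcal P$ is Hermitian,
symplectic, or a quadric. The map $\phi\mapsto B_\phi$ sends $\mathcal T_V$
onto the space of all forms of that kind. Its kernel is
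$\Hom_\LL(V,V^\perp/V)$. Put
\[
\omega=\dim_\K(V^\perp/V)=\kappa(n-2d).
\]
With $\gamma_j$ computed for the relevant kind of form, we have
\begin{equation}\label{eq:gamma-delta}
\kappa\delta_j=\gamma_j+\omega(t-j).
\end{equation}
Similarly, if $Z\subseteq V$ has codimension $\rho$, then
$\mathcal T_V^Z=\{\phi\in\mathcal T_V:\phi(Z)=0\}$ satisfies
\begin{equation}\label{eq:TZ}
\dim_\K\mathcal T_V^Z=\kappa\left(\binom\rho2+\rho e\right).
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $Y$ be a $t$-variety and let $V\in Y(\K)$ be a smooth point. Let $T_V$ be
the $\K$-space of rational tangent vectors to $Y$ at $V$, so that
$\dim_\K T_V=\dim Y$.
\begin{enumerate}
\item We have $T_V\subseteq\mathcal T_V$, and every $\phi\in T_V$ has rank at
most $t$.
\item Let $M\subseteq E$ be a subspace such that
$\dim(M\cap V')\geq\dim(M\cap V)$ for all $V'\in Y(\K)$. Then
\[
\phi(M\cap V)\subseteq(M+V)/V\qquad(\phi\in T_V).
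\]
\item Suppose that $M$ in \textup{(2)} is a generator, and let $\phi\in T_V$.
Then $B_\phi$ vanishes on $(M\cap V)\times(M\cap V)$. If $B_\phi=0$, then
$\phi(M\cap V)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A polynomial vanishing on $Y(\K)$ vanishes on $Y$. Differentiating the
equations that say that a graph is singular gives $T_V\subseteq\mathcal T_V$.
The graphs of $\mu$ and $\mu'$ meet in dimension
$d-\operatorname{rank}(\mu'-\mu)$. Hence the minors of size $t+1$ of
$\mu'-\mu$ vanish for $\mu'\in Y(\K)$. They are homogeneous in $\mu'-\mu$, so
they vanish on the tangent cone at $\mu$. At a smooth point this cone is the
tangent space. This proves (1).

For (2), consider the maps $E'\to E/M$ given by $x\mapsto x+\mu'x+M$. Their
rank on $Y(\K)$ is largest at $\mu'=\mu$. There the kernel corresponds to
$M\cap V$ and the image is $(M+V)/M$. Apply Lemma~\ref{lem:det}.

For (3), note that $M+V$ is orthogonal to $M\cap V$. If $B_\phi=0$, then $\phi$
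takes values in $V^\perp/V$. A vector of $M$ orthogonal to $V$ lies in $V$,
because $V$ is maximal singular. Hence $(M+V)\cap V^\perp=V$, and (2) gives
$\phi(M\cap V)=0$.
\end{proof}

The hyperbolic case requires one more observation.

\begin{lemma}\label{lem:alt-isotropic}
Assume that $\mathcal P$ is hyperbolic and that $\delta_h=\delta$. Let
$Z\subseteq V$ have dimension $s+h$. If all alternating forms in
$\mathcal C(Z,Z)$ vanish on a subspace $K\subseteq V$ of dimension at least
$s$, then $K\subseteq Z$.
\end{lemma}

\begin{proof}
If $s=1$, then $\delta_h=\dim\mathcal C(Z,Z)<\binom d2=\binom{t+1}2$, contrary
to assumption. So $s\geq2$. Suppose that $x\in K\setminus Z$, and choose
$y\in K$ independent of $x$. Choose functionals $\xi,\eta$ with $\xi(Z)=0$,
$\xi(x)=1$, $\eta(x)=0$, and $\eta(y)=1$. The form $\xi\wedge\eta$ belongs to
$\mathcal C(Z,Z)$ and is nonzero at $(x,y)$, a contradiction.
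\end{proof}

\subsection{The subspaces $Z(V)$}\label{subsec:Z}

Let $Y$ be a $t$-variety of \emph{diameter $t$}, meaning that some two members
of $Y(\K)$ meet in dimension exactly $s$. For $V\in Y(\K)$, define
\[
Z(V)=\sum\{V\cap V':V'\in Y(\K),\ \dim(V\cap V')=s\},
\]
and let $s+i$ be the largest dimension of these spaces. Thus $0\leq i\leq t$.

Choose $V$ attaining this dimension, and write $Z(V)=\sum_a(V\cap V_a)$ as a
finite sum. As $V$ varies in the open set where all $V\cap V_a$ have dimension
$s$, the dimension of this sum is lower semicontinuous. Hence there is a
nonempty open set $Y^\circ\subseteq Y(\K)$ of smooth points on which
$\dim Z(V)=s+i$.

Call $V,V'\in Y^\circ$ \emph{partners} if $\dim(V\cap V')=s$. The partners of a
given $V\in Y^\circ$ form a nonempty open set. Their intersections with $V$
already span $Z(V)$. Indeed, if $Z\subseteq V$ contains these intersections,
then the closed condition $\dim(V'\cap Z)\geq s$ holds on all of $Y(\K)$, and
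so $Z\supseteq Z(V)$.

For partners $V,V'$ we have
\begin{equation}\label{eq:partners}
V\cap V'=V\cap Z(V')=Z(V)\cap Z(V').
\end{equation}
Consequently, the space
\[
N(V,V')=(Z(V')+V)/V
\]
has dimension $i$ over $\LL$.

\begin{lemma}\label{lem:N}
If $V$ and $V'$ are partners, then $\phi(V\cap V')\subseteq N(V,V')$ for all
$\phi\in T_V$.
\end{lemma}

\begin{proof}
The inequality $\dim(Z(V')\cap V'')\geq s$ holds for all partners $V''$ of
$V'$, and hence for all $V''\in Y(\K)$. By \eqref{eq:partners}, it is an
equality at $V''=V$. Apply Lemma~\ref{lem:tangent}(2) with $M=Z(V')$.
\end{proof}

\section{The case $i\leq h$}\label{sec:small-i}

Throughout this section, $Y$ is a $t$-variety of diameter $t$, and we keep the
notation of Section~\ref{subsec:Z}.

\subsection{The dimension bound}

\begin{proposition}\label{prop:small-bound}
We have $\dim Y\leq\kappa\delta_i$. If equality holds, then for every
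$V\in Y^\circ$ the following statements hold, with $Z=Z(V)$.
\begin{enumerate}
\item $\mathcal T_V^Z\subseteq T_V$.
\item The space $N(V)=N(V,V')$ does not depend on the partner $V'$, and
restriction to $Z$ maps $T_V$ onto $\Hom_\LL(Z,N(V))$.
\item $N(V)$ is orthogonal to $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a basis $x_1,\dots,x_{s+i}$ of $Z$ with $x_a\in V\cap V_a$ for partners
$V_a$ of $V$. Put $N_a=N(V,V_a)$. By Lemma~\ref{lem:N}, there is a $\K$-linear
map
\begin{equation}\label{eq:evaluation}
T_V\longrightarrow\bigoplus_{a=1}^{s+i}N_a,
\qquad\phi\longmapsto(\phi x_a)_a.
\end{equation}
Its kernel lies in $\mathcal T_V^Z$. By \eqref{eq:TZ} with $\rho=t-i$,
\[
\dim Y\leq\kappa\left(i(s+i)+\binom{t-i}2+(t-i)e\right)=\kappa\delta_i.
\]

Suppose that equality holds. Then (1) holds and \eqref{eq:evaluation} is
surjective. For each $a$, the partners $V'$ for which $V\cap V'$ is not
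contained in $\langle x_l:l\neq a\rangle$ form a nonempty open set. Choose a
partner $V'$ in all these sets. Given $a$, take $x\in V\cap V'$ with nonzero
$x_a$-coordinate. Let $\phi\in T_V$ vary subject to $\phi x_l=0$ for $l\neq a$.
Then $\phi x$ runs through $N_a$, so $N_a\subseteq N(V,V')$ by
Lemma~\ref{lem:N}. The dimensions agree, and hence all $N_a$ are equal to one
space $N(V)$.

Thus $T_V$ restricts onto $\Hom_\LL(Z,N(V))$. For any partner $V'$ and any
nonzero $x\in V\cap V'$, we now get $N(V)=T_Vx\subseteq N(V,V')$. This proves
(2).

Statement (3) is trivial if $i=0$. Otherwise $\dim Z\geq2$. Given $a$ and
$w\in N(V)$, choose $l\neq a$ and $\phi\in T_V$ with $\phi x_a=0$ and
$\phi x_l=w$. Then $B_\phi(x_a,x_l)=0$, and therefore
$b(w,x_a)=B_\phi(x_l,x_a)=0$.
\end{proof}

\subsection{The equality case}

\begin{proposition}\label{prop:small-equality}
Assume $i\leq h$. Then $\dim Y\leq\kappa\delta$. If equality holds, then
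Theorem~\textup{\ref{thm:geometric}(1)} holds with $j=i$.
\end{proposition}

\begin{proof}
The bound follows from Proposition~\ref{prop:small-bound} and the convexity of
$\delta_j$. Suppose that equality holds. Then $\delta_i=\delta$, and strict
convexity gives $i\in\{0,h\}$. In the hyperbolic case $\delta_0<\delta$, so
$i=h$.

Fix partners $V_1,V_2$, and put $U=Z(V_1)+Z(V_2)$. By \eqref{eq:partners},
$\dim U=s+2i$. By Proposition~\ref{prop:small-bound}(2) and (3), $Z(V_1)$ is
orthogonal to $Z(V_2)$. Hence $U$ is singular.

If $V$ is a partner of both $V_1$ and $V_2$, then $(U+V)/V=N(V)$, and so
$\dim(U\cap V)=s+i$. Such $V$ are dense. Therefore
$Y(\K)\subseteq\mathcal F_i(U)$.

It follows that any two members of $Y(\K)$ meet inside $U$ in dimension at
least $s$. Hence $Z(V)\subseteq U$ for all $V$, and $U$ is the sum of all the
spaces $Z(V)$. In particular, $U$ is defined over $\F$.

Now let $M\in Y^\sharp$, and let $a\geq s$ be the minimum of $\dim(M\cap V)$
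on $Y(\K)$. Let $V\in Y^\circ$ attain this minimum, and put $Z=Z(V)$. We claim
that
\begin{equation}\label{eq:MV}
M\cap V\subseteq Z.
\end{equation}
Suppose first that $\mathcal P$ is not hyperbolic and that
$x\in(M\cap V)\setminus Z$. If $V^\perp\neq V$, some
$\phi\in\mathcal T_V^Z$ has $B_\phi=0$ and $\phi x\neq0$. If $V^\perp=V$, the
forms are Hermitian or symmetric, and some $\phi\in\mathcal T_V^Z$ has
$B_\phi(x,x)\neq0$. Since $\mathcal T_V^Z\subseteq T_V$, either possibility
contradicts Lemma~\ref{lem:tangent}(3).

If $\mathcal P$ is hyperbolic, identify $\phi$ with $B_\phi$.
Proposition~\ref{prop:small-bound}(2) and (3) give
$T_V\subseteq\mathcal C(Z,Z)$, and both spaces have dimension $\delta_h$. So
\eqref{eq:MV} follows from Lemmas~\ref{lem:tangent}(3)
and~\ref{lem:alt-isotropic}.

Put $M_0=M\cap U$. By \eqref{eq:MV}, $M_0\cap V=M\cap V$ for all $V$ in a dense
open set. Hence $\dim(M_0\cap V')\geq a$ on all of $Y(\K)$. Take $V$ in that
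open set and a nonzero $x\in M_0\cap V$. Lemma~\ref{lem:tangent}(2) gives
\[
N(V)=T_Vx\subseteq(M_0+V)/V.
\]
Thus $\dim M_0\geq a+i\geq s+i$, that is, $M\in\mathcal F_i(U)$.
\end{proof}

\section{The case $i>h$}\label{sec:large-i}

Again $Y$ is a $t$-variety of diameter $t$. We now assume $i>h$.

\subsection{The dimension bound}

\begin{proposition}\label{prop:large-bound}
We have $\dim Y\leq\kappa\delta$. The inequality is strict unless $t$ is even
and $\mathcal P$ is hyperbolic or parabolic.
\end{proposition}

\begin{proof}
Let $V\in Y^\circ$, and put $T=\{B_\phi:\phi\in T_V\}$. This is a space of
forms of rank at most $t$. By Lemma~\ref{lem:tangent}(3), the kernel of
$T_V\to T$ lies in $\Hom_\LL(V/Z(V),V^\perp/V)$. Hence
\begin{equation}\label{eq:split}
\dim Y\leq\dim T+\omega(t-i).
\end{equation}

Suppose that $\mathcal P$ is $H(2d-1,q^2)$ or symplectic, so that $\omega=0$.
Theorems~\ref{thm:hermitian} and~\ref{thm:dSP}(1) give
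$\dim Y\leq\kappa\delta$. If equality held, then $T=\mathcal C(Z,W)$ with
$\dim Z\leq s+h$. For $x\in V\setminus Z$, choose a functional $\xi$ with
$\xi(Z)=0$ and $\xi(x)\neq0$. The form $(u,v)\mapsto\xi(u)\overline{\xi(v)}$
lies in $T$ and is nonzero at $(x,x)$. By Lemma~\ref{lem:tangent}(3), no
partner of $V$ contains $x$. Thus $Z(V)\subseteq Z$, contrary to $i>h$.

Suppose that $\mathcal P=H(2d,q^2)$, or that $\mathcal P$ is parabolic or
elliptic and $t$ is odd. By Theorem~\ref{thm:hermitian} or
\eqref{eq:alt-odd}, $\dim T\leq\gamma_j$ for some $j\in\{0,h\}$. Since
$\omega>0$ and $i>j$, \eqref{eq:split} and \eqref{eq:gamma-delta} give
$\dim Y<\kappa\delta_j$.

It remains to consider quadrics with $t$ even. By Theorem~\ref{thm:dSP}(2),
\[
\dim T\leq\max\{\gamma_0+t,\gamma_h\}.
\]
In the hyperbolic case, this is the asserted bound. In the elliptic case,
$\omega=2$ and $2(t-i)<t$. Then \eqref{eq:split} gives
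\[
\dim Y<\max\{\gamma_0+2t,\gamma_h+t\}=\max\{\delta_0,\delta_h\}.
\]

In the parabolic case, split $E/V$ as $V^*\oplus\K$. A tangent vector is then
a $d\times(d+1)$ matrix $(B\mid v)$ of rank at most $t$, with $B$ alternating.
The alternating matrix
\[
\begin{pmatrix}B&v\\-v^{\tr}&0\end{pmatrix}
\]
has rank at most $t+1$, and hence at most $t$. Theorem~\ref{thm:dSP}(2) in
dimension $d+1$ gives
\[
\dim Y\leq\max\left\{\binom{t+1}2,\ h(d+1-h)+\binom h2\right\}=\delta.
\qedhere
\]
\end{proof}

\subsection{The equality case for hyperbolic spaces}

\begin{proposition}\label{prop:large-equality}
If $\mathcal P$ is hyperbolic and $\dim Y=\delta$, then
Theorem~\textup{\ref{thm:geometric}(2)} holds.
\end{proposition}

\begin{proof}
For each $V\in Y^\circ$, the space $T_V$ is an equality case of
Theorem~\ref{thm:dSP}(2). If it were $\mathcal C(Z,Z)$, then
Lemmas~\ref{lem:tangent}(3) and~\ref{lem:alt-isotropic} would give
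$Z(V)\subseteq Z$, contrary to $i>h$. Hence
\[
T_V=\{B:B(R_V,V)=0\},\qquad\dim R_V=s-1.
\]
A subspace on which all these forms vanish has image of dimension at most one
in $V/R_V$. By Lemma~\ref{lem:tangent}(3), if $M\in Y^\sharp$ and
$V\in Y^\circ$ minimizes $\dim(M\cap V)$, then
\begin{equation}\label{eq:half}
R_V\subseteq M,\qquad\dim(M\cap V)=s.
\end{equation}

In particular, $R_V$ lies in all partners of $V$. It is therefore contained in
the intersection $R$ of all members of $Y(\K)$. Conversely, $T_V$ annihilates
$R$ by Lemma~\ref{lem:tangent}(2), so $R\subseteq R_V$. Thus $R_V=R$ for all
$V\in Y^\circ$, and $R$ is defined over $\F$.

By \eqref{eq:half}, every $M\in Y^\sharp$ contains $R$. Given two members of
$Y^\sharp$, choose $V$ that satisfies \eqref{eq:half} for both. Since
$s\equiv d\pmod2$, both are in the class of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
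If $Y$ has diameter $t$, apply Propositions~\ref{prop:small-equality},
\ref{prop:large-bound}, and~\ref{prop:large-equality}.

Suppose that $Y$ has diameter $t'<t$. If $t'=0$, then $Y$ is a point and
$\dim Y<\kappa\delta$. In the hyperbolic case $t'$ is even, because the two
classes are closed and $Y$ is irreducible. So for $t'\geq1$ the same
propositions give $\dim Y\leq\kappa\delta(t')$.

It remains to check that $\delta(t')<\delta(t)$. The exponent of the ball
increases by $e$ when $t$ passes from $2h$ to $2h+1$, and by $d-h-1>0$ when $t$
passes from $2h+1$ to $2h+2$. The exponent of the pencil is strictly increasing
when $e>0$, and so is $\binom{t+1}2$ in every case. Hence
$\delta(t')<\delta(t)$ for all values that occur.
\end{proof}

\section{From finite cliques to varieties}\label{sec:closure}

Let the \emph{degree} of a closed subset of affine $m$-space over
$\overline{\F}_q$ be the sum of the degrees of its irreducible components. We
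use the B\'ezout inequality $\deg(X\cap X')\leq\deg X\deg X'$ \cite{Heintz},
together with its consequence \cite[Proposition~2.3]{HS}
\[
\deg(X\cap X_1\cap\dots\cap X_l)
\leq\deg X\cdot\bigl(\max_a\deg X_a\bigr)^{\dim X}.
\]
In particular, a set defined by polynomials of degree at most $D$ has degree
at most $D^m$. Intersecting with the hypersurfaces $x_a^q=x_a$ also gives
\begin{equation}\label{eq:points}
|X\cap\F_q^m|\leq\deg X\cdot q^{\dim X}.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $X$ be a closed subset of affine $m$-space of degree at most $\Delta$.
Then $X\cap\F_q^m$ is covered by geometrically irreducible subvarieties of $X$
that are defined over $\F_q$ and have total degree at most $\Delta^{2^{m+1}}$.
\end{lemma}

\begin{proof}
Start with the list of irreducible components of $X$, and let $\sigma$ be the
Frobenius map. Replace each member $X_1$ with $\sigma X_1\neq X_1$ by the
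components of $X_1\cap\sigma X_1$. No rational point is lost, and the total
degree is at most squared. The largest dimension of a member that is not
$\sigma$-stable decreases. After $m+1$ rounds, all members are
$\sigma$-stable.
\end{proof}

Put
\[
m=2d(d+1),\qquad c_1(d)=4^{d+1}d^{\,m2^{m+1}}.
\]

\begin{proposition}\label{prop:closure}
Let $a\geq1$ be an integer, and let $\mathcal S$ be a $t$-clique of
$\mathcal P$ with more than $c_1(d)q^{a-1}$ elements. For a suitable coordinate
splitting of $E$, there is a $t$-variety $Y$ with $\dim Y\geq a$ and
$\mathcal S\subseteq Y^\sharp$.
\end{proposition}

\begin{proof}
There are $\binom nd\leq4^{d+1}$ coordinate splittings, and every generator is
a graph for at least one of them. Choose one for which
$\mathcal S'=\mathcal S\cap\A(\F_q)$ has at least $|\mathcal S|/4^{d+1}$
elements. Note that $\dim\A\leq m$.

Let $X\subseteq\A$ be the common zero set of all polynomials over $\F_q$ of
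degree at most $d$ that vanish on $\mathcal S'$. Then $\deg X\leq d^m$.
Expanding coefficients in a basis over $\F_q$ shows that a polynomial over
$\LL$ of degree at most $d$ also vanishes on $X(\K)$ whenever it vanishes on
$\mathcal S'$.

Being singular is a condition of degree $2$. Hence $X(\K)$ consists of
generators. For a fixed generator $M$ of $E$, the condition
$\dim(M\cap V)\geq s$ is given by minors of size $t+1\leq d$. Taking
$M\in\mathcal S$, we find that every member of $X(\K)$ meets every member of
$\mathcal S$ in dimension at least $s$. We may therefore take $M\in X(\K)$
next, and conclude that $X(\K)$ is a $t$-clique.

Cover $X\cap\A(\F_q)$ by subvarieties as in Lemma~\ref{lem:cover}. Each of them
is a $t$-variety $Y$ with $\mathcal S\subseteq Y^\sharp$. If all had dimension
less than $a$, then \eqref{eq:points} would give
$|\mathcal S|\leq c_1(d)q^{a-1}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

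\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take $c(d)=c_1(d+1)$. Let $\mathcal S$ be a $t$-clique with more than
$c(d)q^{\kappa\delta-1}$ elements. A symplectic space with $q$ even is
isomorphic to a parabolic space, so we may assume that $q$ is odd in the
symplectic case.

Unless $\mathcal P$ is parabolic and $t$ is even, apply
Proposition~\ref{prop:closure} with $a=\kappa\delta$, and then
Theorem~\ref{thm:geometric}. They show that $\mathcal S$ lies in a pencil, a
ball, or a half-pencil. This argument needs only the constant $c_1(d)$.

Now let $\mathcal P$ be parabolic and $t$ even. Realize $\mathcal P$ as the
section of a hyperbolic space $\mathcal P^+$ of rank $d+1$ by a hyperplane
$\Pi$. Fix one class of generators of $\mathcal P^+$. Each generator $V$ of
$\mathcal P$ lies in exactly one generator $V^+$ of this class, and
$V=V^+\cap\Pi$. For $V,V'\in\mathcal S$, the dimension of $V^+\cap V'^+$ is at
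least $s$ and is congruent to $d+1$ modulo $2$. Hence it is at least $s+1$.

Thus $\mathcal S^+=\{V^+:V\in\mathcal S\}$ is a $t$-clique of $\mathcal P^+$.
By \eqref{eq:deltaj}, the number $\delta$ is the same for $\mathcal P^+$ as for
$\mathcal P$. The previous case applies, with the constant $c_1(d+1)$.

The members of a pencil that belong to one class lie in a half-pencil. So
$\mathcal S^+$ lies in a half-pencil or in a ball $\mathcal F_h(U)$. In the
first case, $\mathcal S$ lies in a half-pencil by definition. In the second,
$U\cap\Pi$ is a generator of $\mathcal P$, and
$\mathcal S\subseteq\mathcal F_h(U\cap\Pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q_0(d)=c(d)+1$. Suppose first that $\mathcal P$ is not hyperbolic or that
$t$ is even. One of the examples has at least $q^{\kappa\delta}$ elements. By
Theorem~\ref{thm:stability}, a $t$-clique of maximum size is contained in a
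pencil, a ball, or a half-pencil, and hence equals it. We have $f_*=f_0$ when
$e=1$, and $f_*>f_0$ when $e=0$. Both assertions follow.

Now let $\mathcal P$ be hyperbolic and $t$ odd. If $t=1$, a clique has at most
one member in each class, and $f_0=2$. Assume $t\geq3$, and put
$f=\max\{f_0,f_h\}$. By \eqref{eq:fj} and \eqref{eq:deltaj},
$f\geq2q^{\delta(t-1)}$.

The part of a $t$-clique in either class is a $(t-1)$-clique. We show that it
has at most $f/2$ elements. Otherwise Theorem~\ref{thm:stability}, applied with
$t-1$, places it in a half-pencil or in a ball with a generator $U$ as its
center. Such a half-pencil has $f_0/2$ elements. Such a ball is contained in
the $t$-clique $\mathcal F_h(U_0)$, where $U_0$ is any hyperplane of $U$. There
is an isometry that fixes $U_0$ and exchanges the two classes, so
$\mathcal F_h(U_0)$ has $f_h/2$ members in each class. In both cases the part
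has at most $f/2$ elements after all. Hence every $t$-clique has at most $f$
elements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hermitian}]
Here $s=1$, $t=2h=d-1$, and $e=1/2$, and there are no half-pencils. By
\eqref{eq:deltaj},
\[
\delta_h-\delta_0=h\left(1-\frac h2\right).
\]
This is negative for $d\geq7$, so $f_0>f_h$ for large $q$. For $d=5$,
\eqref{eq:fj} gives
\begin{align*}
f_0&=(q+1)(q^3+1)(q^5+1)(q^7+1)=q^{16}+q^{15}+O(q^{13}),\\
f_2&=1+q\gauss51_{q^2}+q^4\gauss52_{q^2}=q^{16}+q^{14}+O(q^{12}).
\end{align*}
Again $f_0>f_h$ for large $q$. By Theorem~\ref{thm:main}, the largest families
are the pencils.
\end{proof}

\section*{Declaration of AI use}
This paper, including its proofs, was written by an AI system. It has not been
independently refereed.

\end{document}
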